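# The inverse Cartier transform beyond exponent $p-1$, via the Artin–Hasse exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lan, Sheng and Zuo used the truncated exponential to attach flat bundles to nilpotent Higgs bundles of exponent $\le p-1$. We extend their construction to higher exponents, using Witt vectors and the Artin–Hasse exponential. We prove that an inverse Cartier transform of exponent $p^{r-1}$ always yields one of exponent $p^r-1$, and we compute the remaining obstructions as Bocksteins. As an application, the correspondence holds for nilpotent Higgs bundles of *every* exponent on every smooth hypersurface of degree $e$ in $\mathbb P^N$, once $p\ge 4Ne$. Examples show that every bound $p^r-1$ occurs.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>2$. Let $X$ be a smooth connected separated $k$-variety of dimension $d$, with absolute Frobenius $F$, tangent sheaf $T$ and cotangent sheaf $\Omega$. Put $S=\bigoplus S_n=\operatorname{Sym}T$.

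A Higgs module is a quasi-coherent $S$-module. A flat module $(H,\nabla)$ is also an $S$-module: a function $a$ acts by $a^p$, and a vector field $\xi$ acts by $-\psi(\xi)$, where $\psi(\xi)=\nabla_\xi^p-\nabla_{\xi^{[p]}}$ is the $p$-curvature. A module of either kind has *exponent $\le n$* if $S_{>n}$ kills it. This defines categories $\mathrm{HIG}_n$ and $\mathrm{MIC}_n$. For $n=\infty$ we take the modules that are unions of submodules of finite exponent.

The sheaf $D$ of crystalline differential operators is an Azumaya $S$-algebra of rank $p^{2d}$ [BMR]. An **inverse Cartier transform of exponent $n<\infty$** is an equivalence
$$\mathrm{HIG}_n\to\mathrm{MIC}_n,\qquad E\mapsto L\otimes_SE,$$
given by a splitting module $L$ of $D/S_{>n}D$. By Morita theory, these are exactly the $S$-linear equivalences defined compatibly on all open subsets. A transform of exponent $\infty$ is a compatible system of such transforms.

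### Previously known results

For $X$ liftable to $W_2(k)$, the main theorem of [LSZ1] constructs a flat bundle from each Higgs bundle of exponent $\le p-1$. By [LSZ2], this construction agrees up to sign with the transform of exponent $p-1$ of Ogus and Vologodsky [OV, Thm. 2.8]. That theorem also treats Higgs modules with divided powers, an extra structure which forces $\theta(\xi)^p=0$. The recent extension to stacks [Te] has the same bound $p-1$ for ordinary Higgs modules.

Transforms of all exponents are known in special cases:

- when Frobenius lifts to $W_2(k)$ [OV, Thm. 2.11];
- for abelian varieties [OV, §4] and flag varieties [BMR];
- when all the groups $H^2(X,S_n)$ vanish, as they do for curves.

On the other hand, [OV, §4] gives a liftable surface with no transform of exponent $\infty$.

### New results

In §3 we define a *Cartier datum of length $r$*. It consists of local closed forms and a Čech cocycle $h_{\alpha\beta}$ of Witt vectors of length $r$. A lifting to $W_2(k)$ gives a datum of length one, the *Deligne–Illusie datum* used in [LSZ1].

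**Theorem A.**

1. A Cartier datum of length $r$, with $1\le r\le\infty$, gives an explicit inverse Cartier transform of exponent $p^r-1$. Its gluing matrices are the Artin–Hasse exponentials of the $h_{\alpha\beta}$. For the Deligne–Illusie datum it is the construction of [LSZ1].
2. Conversely, if $r<\infty$ and $X$ has any inverse Cartier transform of exponent $p^{r-1}$, then $X$ has a Cartier datum of length $r$.

Let the *height* $\operatorname{ht}(X)$ be the supremum of the lengths of Cartier data, or $0$ if there are none. Theorem A shows that
$$X\text{ has an inverse Cartier transform of finite exponent }n\iff n<p^{\operatorname{ht}(X)}.$$

**Theorem B.** Consider a Cartier datum of finite length $r\ge1$.

1. It extends to length $r+1$ if and only if a class $o\in H^2(X,S_{p^r})$ vanishes.
2. Let $\tilde X$ be any lifting of $X$ to $W_{r+1}(k)$, and put $\tilde S=\operatorname{Sym}T_{\tilde X}$. Then $o$ is the Bockstein of the ghost class
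$$\Big[\sum_{i<r}p^i\,\tilde h_{\alpha\beta,i}^{\,p^{r-1-i}}\Big]\in H^1(\tilde X,\tilde S_{p^r}/p^r).$$

In particular, let $\mathfrak X$ be a smooth lifting of $X$ to $W(k)$, possibly formal, and let $m\le\infty$. If $H^2(\mathfrak X,\operatorname{Sym}^{p^i}T_{\mathfrak X})$ is torsion-free for $1\le i<m$, then $X$ has a transform of exponent $p^m-1$.

The last assertion contains the known case of abelian varieties. Our main application is the following.

**Theorem C.** Let $X\subset\mathbb P^N$, $N\geq 2$, be a smooth hypersurface of degree $e\ge2$, and assume $p\ge4Ne$. Then the functor of [LSZ1] extends to a rank-preserving equivalence $C^{-1}:\mathrm{HIG}_\infty\to\mathrm{MIC}_\infty$. For all $E\in\mathrm{HIG}_\infty$ and all $i$ there is a natural Frobenius-semilinear isomorphism
$$H^i_{\rm Higgs}(X,E)\cong H^i_{\rm dR}(X,C^{-1}E).$$

For $e>N+1$ these varieties are of general type, so their Frobenius does not lift. Moreover, infinitely many of the groups $H^2(X,S_n)$ can be nonzero (Remark 5.2).

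**Theorem D.**

1. Consider a smooth projective family over a finitely generated $\mathbb Z$-algebra, with connected fibres of dimension $\ge2$ and relatively ample cotangent bundle. Every closed fibre of sufficiently large characteristic has height $\le1$.
2. If $k$ is infinite, there is a smooth $F$-split Fano hypersurface of degree $2p+1$ in $\mathbb P^{2p+2}$ of height exactly $1$.
3. For every $r\ge0$ there is a smooth quasi-affine variety of height exactly $r$.

Thus the bound $p^r-1$ in Theorem A is sharp for every $r$, and Theorem C needs some hypothesis on $p$. Part (2) contrasts with Petrov's theorem that the de Rham complex of an $F$-split variety decomposes in all degrees [Pe2].

Our transforms depend on the chosen datum. We do not claim that they respect tensor products, or that the constant $4Ne$ is optimal.

## 2. Preliminaries

### Forms and splitting modules

Regard $S$ as the sheaf of functions on $T^*X$, so that $\Omega\otimes S\subset\Omega^1_{S/k}$. Let $C$ be the Cartier operator of $T^*X$. It satisfies
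$$C(x^p\omega)=xC\omega,\qquad C(x^{p-1}dx)=dx,\qquad C(dx)=0.$$

Identify $F^*S$ with a subalgebra $B\subset S$ by $a\otimes s\mapsto as^p$. Write $B_n\subset S_{pn}$ for the image of $F^*S_n$. In local coordinates $t_l$, with $\xi_l=\partial/\partial t_l$, we have $S=\mathcal O[\xi_l]$ and $B=\mathcal O[\xi_l^p]$. Hence:

$(*)$ A section $x$ of $S$ lies in $B$ if and only if $dx\in\Omega\otimes S$.

The map $d:B\to\Omega\otimes B$ is the canonical connection of $F^*S$. Let $Z_n$ be the sheaf of closed forms in $\Omega\otimes B_n$. Tensoring the Cartier sequence of $X$ with $S_n$ gives
$$0\to S_n\xrightarrow{x\mapsto x^p}B_n\xrightarrow{d}Z_n\xrightarrow{C}\Omega\otimes S_n\to0.\tag{2.1}$$
This sequence is exact on sections over affine opens. Let $\lambda=\sum\xi_l\,dt_l\in\Omega\otimes S_1$ be the Liouville form.

Call a splitting module $L$ *normalised* if it comes with an identification $L/S_{>0}L=(\mathcal O,d)$.

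**Lemma 2.1.** Consider flat modules $(B/B_{>n},d+\omega)$ with
$$\omega\in\bigoplus_{1\le m\le n}Z_m,\qquad C\omega-\omega\equiv\lambda\pmod{\Omega\otimes S_{>n}}.\tag{2.2}$$

(a) On such a module, $s\in S$ acts as multiplication by $s^p$. A flat module that is locally of this form splits $D/S_{>n}D$.

(b) If $D/S_{>n}D$ splits, it has a normalised splitting module. In a normalised splitting module, any local lift $\mathbf e$ of $1$ is a basis over $B/B_{>n}$, and $\nabla\mathbf e=\omega\mathbf e$ with $\omega$ as in (2.2).

*Proof.* We use Jacobson's formula $(\nabla_\xi+a)^p=\nabla_\xi^p+a^p+\nabla_\xi^{p-1}(a)$ for the canonical connection on $B$, and Cartier's formula
$$\langle\xi,C\omega\rangle^p=\langle\xi^{[p]},\omega\rangle-\nabla_\xi^{p-1}\langle\xi,\omega\rangle.$$
They show that, for closed $\omega$, the connection $d+\omega$ has $p$-curvature $\psi(\xi)=\langle\xi,\omega-C\omega\rangle^p$. So the congruence in (2.2) says exactly that $s\in S$ acts by $s^p$.

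(a) Under this action, $B/B_{>n}$ is locally free of rank $p^d$ over $S/S_{>n}$. Thus $D/S_{>n}D\to\mathcal End_S(L)$ is a homomorphism between Azumaya algebras of equal rank, hence an isomorphism.

(b) Let $L$ be a splitting module. By Cartier descent and a rank count, $L/S_{>0}L=F^*M$ for a line bundle $M$. Twisting by $F^*M^{-1}$ normalises $L$.

The actions of $\mathcal O$ and $S$ make $L$ a $B/B_{>n}$-module, and $\nabla$ satisfies the Leibniz rule over $B$. The map $B/B_{>n}\to L$ given by $\mathbf e$ is surjective by Nakayama's lemma. It is bijective because both sides are locally free of rank $p^d$ over $S/S_{>n}$. Integrability makes $\omega$ closed, and the first paragraph gives the congruence. ∎

### Graded Witt vectors

Let $\mathbb W_r\subset W_r(B)$ consist of the vectors $h=(h_0,\dots,h_{r-1})$ with $h_i\in B_{p^i}$. It is a sheaf of subgroups, by the homogeneity of Witt addition. Put
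$$w_i(h)=\sum_{j\le i}p^jh_j^{p^{i-j}},\qquad s_i(h)=\sum_{j\le i}h_j^{p^{i-j}-1}dh_j\in Z_{p^i}.$$
The maps $s_i$ are Serre's [Se]. They satisfy $Cs_i=s_{i-1}$, where $s_{-1}=0$.

Let $\operatorname{AH}(x)=\exp\big(\sum_{m\ge0} x^{p^m}/p^m\big)\in\mathbb Z_{(p)}[[x]]$ be the Artin–Hasse exponential. Put $\operatorname{AH}(h)=\prod_i\operatorname{AH}(h_i)$.

**Lemma 2.2.**

(a) Each $s_i$ is additive.

(b) The map $\operatorname{AH}:\mathbb W_r\to(B/B_{\ge p^r})^\times$ is a homomorphism, and $d\log\operatorname{AH}(h)=\sum_{i<r}s_i(h)$.

(c) For $n\ge p^{r-1}$ there is a homomorphism $\pi:1+B_{>0}/B_{>n}\to\mathbb W_r$ such that $s_i(\pi g)$ is the component of $d\log g$ in $Z_{p^i}$, for all $i<r$.

*Proof.* For (c), write uniquely $g=\prod_{m=1}^n(1-a_m)^{-1}$ with $a_m\in B_m$, and set $\pi g=(a_1,a_p,\dots,a_{p^{r-1}})$. This is the classical projection from big to $p$-typical Witt vectors.

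All the assertions are universal polynomial identities over $\mathbb Z_{(p)}$, so they can be checked over $\mathbb Q$. There the $w_i$ are additive, and
$$s_i=p^{-i}dw_i,\qquad\log\operatorname{AH}(h)=\sum_{i<r}p^{-i}w_i(h),\qquad(\log g)_{p^i}=p^{-i}w_i(\pi g),$$
where the middle identity is taken in degrees $<p^r$. The assertions follow. ∎

## 3. Artin–Hasse twisting

Fix a finite affine open cover $(U_\alpha)$ of $X$ on which $T$ is free.

**Definition.** A *Cartier datum of length $r$* consists of forms $\omega_{\alpha,i}\in Z_{p^i}(U_\alpha)$ for $0\le i<r$, and Witt vectors $h_{\alpha\beta}\in\mathbb W_r(U_{\alpha\beta})$, such that:

- (D1) $C\omega_{\alpha,i}=\omega_{\alpha,i-1}$, where $\omega_{\alpha,-1}=\lambda$;
- (D2) $\omega_{\alpha,i}-\omega_{\beta,i}=s_i(h_{\alpha\beta})$;
- (D3) $h_{\alpha\beta}+h_{\beta\gamma}=h_{\alpha\gamma}$.

**The Deligne–Illusie datum.** Let $\tilde X$ lift $X$ to $W_m(k)$ for some $m\ge2$. Choose a Frobenius lift $\varphi_\alpha$ on each $\tilde U_\alpha$. Extend it to $\tilde S=\operatorname{Sym}T_{\tilde X}$ by sending the members of a basis of $T_{\tilde U_\alpha}$ to their $p$-th powers.

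Write $\varphi_\alpha(\tilde x)=\tilde x^p+p\delta_\alpha(\tilde x)$, and read $\delta_\alpha(\tilde x)$ modulo $p$. As in [DI], there are $p$-linear maps on $\Omega^1_{S/k}$ defined by
$$\zeta_\alpha(dx)=x^{p-1}dx+d\delta_\alpha(\tilde x),\qquad H_{\alpha\beta}(dx)=\delta_\alpha(\tilde x)-\delta_\beta(\tilde x).$$
They satisfy
$$C\zeta_\alpha=\mathrm{id},\qquad\zeta_\alpha-\zeta_\beta=d\circ H_{\alpha\beta},\qquad H_{\alpha\beta}+H_{\beta\gamma}=H_{\alpha\gamma}.\tag{3.1}$$
Since the $\varphi_\alpha$ preserve $\mathcal O_{\tilde X}$, the maps $\zeta_\alpha$ and $H_{\alpha\beta}$ send $\Omega\otimes S_n$ into $Z_n$ and $B_n$ respectively. Hence $\omega_{\alpha,0}=\zeta_\alpha(\lambda)$ and $h_{\alpha\beta}=H_{\alpha\beta}(\lambda)$ form a datum of length one.

Conversely, a datum of length one trivialises the class of the Cartier sequence in $\operatorname{Ext}^2(\Omega,\mathcal O)$. By [DI, Thm. 3.5], $X$ then lifts to $W_2(k)$. So $\operatorname{ht}(X)\ge1$ if and only if $X$ is $W_2(k)$-liftable.

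**Proof of Theorem A.** (1) Suppose first that $r<\infty$, and let $E\in\mathrm{HIG}_{p^r-1}$. Then $F^*E$ is a module over $B/B_{\ge p^r}$. Define
$$\nabla_\alpha=\nabla^{\rm can}+\sum_{i<r}\omega_{\alpha,i}\quad\text{on }F^*E|_{U_\alpha},\qquad g_{\alpha\beta}=\operatorname{AH}(h_{\alpha\beta}).\tag{3.2}$$
Each $\nabla_\alpha$ is integrable, because the forms are closed and $B$ is commutative. By Lemma 2.2(b), conditions (D3) and (D2) give
$$g_{\alpha\beta}g_{\beta\gamma}=g_{\alpha\gamma},\qquad\nabla_\beta\circ g_{\alpha\beta}=g_{\alpha\beta}\circ\nabla_\alpha.$$
So the local modules glue to a flat module $C^{-1}E$, which is locally $F^*E$. We have $C^{-1}E=L\otimes_SE$, where $L=C^{-1}(S/S_{\ge p^r})$.

Put $\omega_\alpha=\sum_i\omega_{\alpha,i}$. By (D1),
$$C\omega_\alpha-\omega_\alpha=\lambda-\omega_{\alpha,r-1},$$
and $\omega_{\alpha,r-1}\in\Omega\otimes S_{p^r}$. Thus $L$ is a splitting module, by Lemma 2.1(a).

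Truncating the datum does not change the functor on modules of correspondingly smaller exponent, since the omitted terms act trivially. This gives the case $r=\infty$.

For the Deligne–Illusie datum, (3.2) reads $\nabla^{\rm can}+\frac{d\varphi_\alpha}{p}(F^*\theta)$ and $\exp\big(H_{\alpha\beta}(F^*\theta)\big)$, because $\operatorname{AH}(x)\equiv\exp(x)$ modulo $x^p$. These are the formulas of [LSZ1].

(2) Take a normalised splitting module for $n=p^{r-1}$, and lift $1$ to a basis $\mathbf e_\alpha$ on each $U_\alpha$. Write $\nabla\mathbf e_\alpha=\omega_\alpha\mathbf e_\alpha$ and $\mathbf e_\alpha=g_{\alpha\beta}\mathbf e_\beta$. Then $g$ is a cocycle in $1+B_{>0}/B_{>n}$, and $\omega_\alpha-\omega_\beta=d\log g_{\alpha\beta}$.

Let $\omega_{\alpha,i}$ be the component of $\omega_\alpha$ in $Z_{p^i}$, and put $h_{\alpha\beta}=\pi(g_{\alpha\beta})$. The component of (2.2) in $\Omega\otimes S_{p^i}$ is (D1). Lemma 2.2(c) gives (D2) and (D3). ∎

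**Proposition 3.1.** For a datum of infinite length, $H^i_{\rm Higgs}(X,E)\cong H^i_{\rm dR}(X,C^{-1}E)$, naturally in $E\in\mathrm{HIG}_\infty$.

*Proof.* Both sides are $\delta$-functors. In degree $0$ both are $\operatorname{Hom}(\mathcal O,-)$, and they agree Frobenius-semilinearly because $C^{-1}$ is an equivalence sending $(\mathcal O,0)$ to $(\mathcal O,d)$. It remains to show that both are effaceable in positive degrees.

Let $H\in\mathrm{MIC}_\infty$, and let $I_\alpha$ be the injective hull of $H(U_\alpha)$ over $D(U_\alpha)$. This ring is finite over its central noetherian subring $S(U_\alpha)$. By the Artin–Rees lemma, every element of $I_\alpha$ is therefore killed by a power of $S_{>0}$.

So $H$ embeds in $\bigoplus_\alpha j_{\alpha*}I_\alpha\in\mathrm{MIC}_\infty$, where $j_\alpha:U_\alpha\to X$ is the inclusion, an affine morphism. By the Spencer resolution,
$$H^i_{\rm dR}(X,j_{\alpha*}I_\alpha)=\operatorname{Ext}^i_{D(U_\alpha)}(\mathcal O(U_\alpha),I_\alpha)=0\qquad(i>0).$$
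The Higgs case is the same, with $S$ and the Koszul resolution. ∎

## 4. Proof of Theorem B

For $r=1$ the formula below resembles Petrov's Bockstein formula for an extension class of the de Rham complex [Pe1], which concerns a different class.

**(1)** By (2.1), choose $\omega_{\alpha,r}\in Z_{p^r}(U_\alpha)$ with $C\omega_{\alpha,r}=\omega_{\alpha,r-1}$. The form $\omega_{\alpha,r}-\omega_{\beta,r}-s_r(h_{\alpha\beta},0)$ is killed by $C$. It therefore equals $dh_{\alpha\beta,r}$ for some $h_{\alpha\beta,r}\in B_{p^r}$.

Put $\hat h_{\alpha\beta}=(h_{\alpha\beta},h_{\alpha\beta,r})\in\mathbb W_{r+1}$. Then (D1) and (D2) hold. The Čech coboundary of $\hat h$ has only its last component nonzero, and it is killed by $s_r$. By (2.1),
$$\hat h_{\alpha\beta}+\hat h_{\beta\gamma}-\hat h_{\alpha\gamma}=(0,\dots,0,c_{\alpha\beta\gamma}^p)\tag{4.1}$$
for a unique $2$-cocycle $c$ with values in $S_{p^r}$.

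Any other choice adds $db_\alpha$ to $\omega_{\alpha,r}$ and $b_\alpha-b_\beta+v_{\alpha\beta}^p$ to $h_{\alpha\beta,r}$, where $b_\alpha\in B_{p^r}$ and $v_{\alpha\beta}\in S_{p^r}$ are arbitrary. This changes $c$ by the coboundary of $v$. So $o=[c]$ is well defined, and it vanishes exactly when the datum extends.

**(2)** The Bockstein in question is the connecting map of
$$0\to S\xrightarrow{p^r}\tilde S\to\tilde S/p^r\to0.$$
Lifting components gives well-defined additive ghost maps $w_{r-1}:W_r(S)\to\tilde S/p^r$ and $w_r:W_{r+1}(S)\to\tilde S$. We use $\varphi_\alpha$, $\delta_\alpha$, $\zeta_\alpha$ and $H_{\alpha\beta}$ from §3, for the lifting $\tilde X$.

For $h\in\mathbb W_r$, choose homogeneous lifts $\tilde h_i\in\tilde S_{p^{i+1}}$ and put
$$y(h)=\sum_{i<r}p^i\tilde h_i^{\,p^{r-1-i}}\in\tilde S_{p^r},\qquad u_\alpha(h)=\sum_{i<r}h_i^{\,p^{r-i}-p}\,\delta_\alpha(\tilde h_i)\in S_{p^{r+1}}.$$
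Since $p$ is odd, $(a+pb)^{p^m}\equiv a^{p^m}+p^{m+1}a^{p^m-1}b$ modulo $p^{m+2}$. This gives
$$\varphi_\alpha\big(y(h)\big)=w_r\big(h,u_\alpha(h)\big),\qquad(\varphi_\alpha-\varphi_\beta)\big(y(h)\big)=p^rH_{\alpha\beta}\big(s_{r-1}(h)\big).\tag{4.2}$$
The definition of $\zeta_\alpha$ gives
$$\zeta_\alpha\big(s_{r-1}(h)\big)=s_r(h,0)+du_\alpha(h).\tag{4.3}$$
In particular $du_\alpha(h)\in\Omega\otimes S$, so $u_\alpha(h)\in B_{p^r}$ by $(*)$.

Write $\eta_\alpha=\omega_{\alpha,r-1}$ and $y_{\alpha\beta}=y(h_{\alpha\beta})$. By (3.1),
$$\zeta_\alpha\eta_\alpha-\zeta_\beta\eta_\beta=\zeta_\alpha\big(s_{r-1}(h_{\alpha\beta})\big)+dH_{\alpha\beta}(\eta_\beta).$$
By (4.3), we may therefore make the following choices in (1):
$$\omega_{\alpha,r}=\zeta_\alpha(\eta_\alpha),\qquad h_{\alpha\beta,r}=u_\alpha(h_{\alpha\beta})+H_{\alpha\beta}(\eta_\beta).$$
By (4.2), $w_r(\hat h_{\alpha\beta})=\varphi_\alpha(y_{\alpha\beta})+p^rH_{\alpha\beta}(\eta_\beta)$. Applying $w_r$ to (4.1) gives
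$$p^rc_{\alpha\beta\gamma}^p=\varphi_\alpha(y_{\alpha\beta}+y_{\beta\gamma}-y_{\alpha\gamma})-(\varphi_\alpha-\varphi_\beta)(y_{\beta\gamma})+p^rH_{\alpha\beta}(\eta_\beta-\eta_\gamma).$$
The last two terms cancel, by (4.2) and (D2).

Write $y_{\alpha\beta}+y_{\beta\gamma}-y_{\alpha\gamma}=p^rb_{\alpha\beta\gamma}$, so that $b$ represents the Bockstein of the ghost class. We obtain $c^p=b^p$ in $S$, hence $c=b$.

For the last assertion, torsion-freeness of $H^2(\mathfrak X,\operatorname{Sym}^{p^i}T_{\mathfrak X})$ implies that every class in $H^1(\operatorname{Sym}^{p^i}T_{\mathfrak X}/p^i)$ lifts to $\mathfrak X$. Its Bockstein therefore vanishes. So the Deligne–Illusie datum extends step by step to length $m$. ∎

## 5. Hypersurfaces

Let $V$ be a vector space with basis $v_0,\dots,v_N$, and let $P=\operatorname{Proj}k[y_0,\dots,y_N]$. Let $K\cong\Omega_P(1)$ be the kernel of the map $V\otimes\mathcal O\to\mathcal O(1)$, $v_i\mapsto y_i$. Consider
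$$\partial=\sum y_i\frac{\partial}{\partial v_i}:\operatorname{Sym}^mV\otimes\mathcal O\to\operatorname{Sym}^{m-1}V\otimes\mathcal O(1).$$
Locally $V\otimes\mathcal O=K\oplus\mathcal Ov$ and $\partial=d/dv$. This shows:

- **(i)** For $m<p$, the map $\partial$ is surjective with kernel $\operatorname{Sym}^mK$.
- **(ii)** For $m=p$, we have $\ker\partial/\operatorname{Sym}^pK\cong\mathcal O(p)$. The substitution $v_i\mapsto y_i$ identifies $\operatorname{coker}\partial$ with $\mathcal O(p)$.

The next argument is in the spirit of Arapura's use of regularity to control Frobenius pullbacks [Ar].

**Lemma 5.1.** Let $q=p^a$ with $a\ge0$. If $n\le pq$, $l\ge2Nq$ and $i\ge2$, then $H^i(P,(\operatorname{Sym}^nK)(l))=0$.

*Proof.* Write $\Phi=(F^a)^*$ and $A=\operatorname{Sym}K$. Let $I\subset A$ be the ideal generated by the $q$-th powers of sections of $K$. It is locally generated by a regular sequence, namely a basis of $\Phi K\subset A_q$.

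Put $M=A/I$. The sheaves $M_b$ are locally free, and they vanish for $b>N(q-1)$. The $I$-adic filtration of $A_n$ has graded pieces
$$\Phi(\operatorname{Sym}^mK)\otimes M_{n-mq},\qquad0\le m\le p.\tag{5.1}$$

We first show that $M_b(l)$ is acyclic, meaning that it has no higher cohomology, for $l\ge2Nq$. The bundle $K(1)$ is globally generated. So for $t\ge j\geq 0$, the sheaf $A_j(t)$ is the derived direct image of a globally generated line bundle on the partial flag variety $\operatorname{Proj}A$. It is acyclic by Kempf's theorem [Ke], which says that such line bundles have no higher cohomology.

The Koszul complex resolves $M_b$ on the left by the sheaves $A_{b-jq}\otimes\Phi\Lambda^jK$. For $j\ge1$, the sheaf $\Lambda^jK$ has a left Koszul resolution by sums of $\mathcal O(-t)$ with $1\le t\le N$. We may assume $b\le Nq$. Then all the sheaves $A_{b-jq}(l-tq)$ with $0\le t\le N$ are acyclic, and hence so is $M_b(l)$.

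It now suffices to treat each piece (5.1). For $m<p$, statement (i) gives
$$0\to\Phi(\operatorname{Sym}^mK)\otimes M_b(l)\to M_b(l)^{\oplus}\to M_b(l+q)^{\oplus}\to0.$$
So the left term has no $H^i$ for $i\ge2$.

For $m=p$ the piece is $\Phi\operatorname{Sym}^pK$. Statement (ii) gives
$$0\to\Phi(\operatorname{im}\partial)(l)\to\mathcal O(q+l)^{\oplus}\to\mathcal O(pq+l)\to0.$$
The last map is given by the $q$-th powers of all monomials of degree $p-1$. Every monomial of degree $\ge(p+N)q$ is divisible by one of these, so the map is surjective on global sections. Hence $\Phi(\operatorname{im}\partial)(l)$ is acyclic, and $H^i(\Phi(\ker\partial)(l))=0$ for $i\ge2$.

The same vanishing holds for the subsheaf $\Phi(\operatorname{Sym}^pK)(l)$ of $\Phi(\ker\partial)(l)$, because the quotient $\mathcal O(pq+l)$ is acyclic. ∎

**Proof of Theorem C.** Let $X=\{f=0\}$ and $f_i=\partial f/\partial x_i$. Since $X$ is smooth and $p\nmid e$, the $f_i$ have no common zero. They define a finite morphism $\gamma:\mathbb P^N\to P$. Put
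$$\mathcal T=(\gamma^*K)(1)=\ker\big(V\otimes\mathcal O(1)\to\mathcal O(e)\big),\qquad\hat T=\mathcal T|_X.$$
The Euler sequence $0\to\mathcal O\to\hat T\to T\to0$ gives
$$0\to\operatorname{Sym}^{n-1}\hat T\to\operatorname{Sym}^n\hat T\to S_n\to0.\tag{5.2}$$

The ring $k[x]$ is free over $k[f_0,\dots,f_N]$, with a homogeneous basis in degrees at most $s=(N+1)(e-2)$. So $\gamma_*\mathcal O(t)$ is a sum of line bundles $\mathcal O(l)$ with $l\ge(t-s)/(e-1)$.

Take $q=p^a$, $n\in\{pq-1,pq\}$ and $t\in\{n,n-e\}$. Then
$$t-s\ge pq-(1+e+s)\ge4Neq-2Ne\ge2Neq.$$
By Lemma 5.1 and the projection formula, $\operatorname{Sym}^n\mathcal T$ and $(\operatorname{Sym}^n\mathcal T)(-e)$ have no $H^i$ for $i\ge2$. The same follows for $\operatorname{Sym}^n\hat T$. Now (5.2) gives
$$H^2(X,S_{p^r})=0\qquad\text{for all }r\ge1.$$

The hypersurface $X$ lifts to $W_2(k)$. By Theorem B(1), the Deligne–Illusie datum of any such lifting extends to infinite length. Theorem A and Proposition 3.1 finish the proof. ∎

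**Remark 5.2.** The restriction to degrees $p^r$ is essential to this argument. Let $X\subset\mathbb P^3$ have degree $\ge4$, and let $q$ be a power of $p$. Killing $q$-th powers gives a surjection $S_{2q-2}\to(\det T)^{q-1}$. So $H^2(X,S_{2q-2})$ surjects onto $H^0(X,(\det\Omega)^q)^\vee$, which is nonzero.

## 6. Proof of Theorem D

The case $r=1$ of Theorem B has the following consequence.

$(\dagger)$ Suppose $\operatorname{ht}(X)\ge2$. Then there is a datum of length one whose cocycle $h$, with values in $F^*T=B_1\subset S_p$, lifts to a cocycle in $\tilde S_p$ on any $W_2(k)$-lifting $\tilde X$.

We also use the polynomial $\kappa(u,v)=\big((u+v)^p-u^p-v^p\big)/p\in\mathbb Z[u,v]$.

### 6.1. Ample cotangent bundle

By relative Serre vanishing and base change, there is an $n_0$ such that $H^{d-1}(X,\operatorname{Sym}^n\Omega\otimes\det\Omega)=0$ for all fibres $X$ and all $n\ge n_0$. For $p\ge n_0$, Serre duality gives $H^1(X,\Gamma^pT)=0$, where $\Gamma^p$ is the divided power.

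Suppose $\operatorname{ht}(X)\ge2$. Then $X$ has a $W_2(k)$-lifting $\tilde X$. Let $\tilde h$ be a cocycle lifting $h$, as in $(\dagger)$. Consider the natural map $\nu:\operatorname{Sym}^pT_{\tilde X}\to\Gamma^pT_{\tilde X}$. Locally $\tilde h=\sum\tilde a_l\xi_l^p+pz$, so
$$\nu(\tilde h)=p\Big(-\sum a_l\gamma_p(\xi_l)+\nu(z)\Big).$$
The projection $\Gamma^pT\to F^*T$ kills $\nu(z)$, so it sends the cocycle $\nu(\tilde h)/p$ to $-h$. Thus $h_{\alpha\beta}=b_\alpha-b_\beta$ with $b_\alpha\in B_1$.

The forms $\omega_{\alpha,0}-db_\alpha$ then glue to a global section of $Z_1$. This section is a map $\zeta:F^*\Omega\to\Omega$ such that $\zeta(F^*\eta)$ is closed and $C\zeta(F^*\eta)=\eta$ for every local $1$-form $\eta$.

Since the Cartier operator is multiplicative, $\det\zeta:(\det\Omega)^p\to\det\Omega$ is nonzero. This contradicts the ampleness of $\det\Omega$. ∎

### 6.2. An $F$-split Fano hypersurface

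**Lemma 6.1.** Let $X=\{f=0\}$ be a smooth hypersurface of dimension $\ge3$ and degree $e$ prime to $p$. Let $\tilde f$ lift $f$ to $W_2(k)$, let $\sigma$ be the Witt vector Frobenius, and put
$$\Delta=\big(\tilde f^\sigma(x^p)-\tilde f^p\big)/p,\qquad J=(f_0,\dots,f_N).$$
If $\operatorname{ht}(X)\ge2$, then $\Delta+g^p\in J$ for some form $g$ of degree $e$.

*Proof.* Put $\mathcal E=V\otimes\mathcal O_X(1)$, and define $\hat T\subset\mathcal E$ as in §5. We use that $H^1(\mathcal O_X(t))=H^2(\mathcal O_X(t))=0$ for all $t$.

Choose sections $a_\alpha=\sum a_{\alpha,i}v_i^p$ of $F^*\mathcal E\subset\operatorname{Sym}^p\mathcal E$ over $U_\alpha$ with $\sum a_{\alpha,i}f_i^p=-\Delta$. Then $x_i\mapsto x_i^p+pa_{\alpha,i}$ defines a local Frobenius lift on $\tilde X=\{\tilde f=0\}$. The corresponding Deligne–Illusie cocycle is the image in $F^*T$ of $a_\alpha-a_\beta\in F^*\hat T$.

By (2.1), the classes in $H^1(F^*T)$ of two data of length one differ by the Frobenius pullback of a class in $H^1(T)$. Also, the map $H^0(\mathcal O_X(e))\to H^1(T)$ is surjective. So the class $[h]$ in $(\dagger)$ is the image of a cocycle $a_\alpha-a_\beta$, where now
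$$\sum_ia_{\alpha,i}f_i^p=-(\Delta+g^p)$$
for some form $g$ of degree $e$.

Statement (i) of §5 gives $H^2(\operatorname{Sym}^{p-1}\hat T)=0$. By (5.2), the map $H^2(\operatorname{Sym}^p\hat T)\to H^2(S_p)$ is injective. Hence the Bockstein of $a_\alpha-a_\beta$ already vanishes in $H^2(\operatorname{Sym}^p\hat T)$. This cocycle therefore lifts to a cocycle $z_{\alpha\beta}$ in $\operatorname{Sym}^p\hat T_{\tilde X}$.

Choose lifts $\tilde a_\alpha=\sum\tilde a_{\alpha,i}v_i^p$. As $H^1(\operatorname{Sym}^p\mathcal E)=0$, we can write
$$z_{\alpha\beta}=(\tilde a_\alpha+pb_\alpha)-(\tilde a_\beta+pb_\beta).$$
The operator $\partial=\sum\tilde f_i\,\partial/\partial v_i$ kills $z_{\alpha\beta}$. Applying it and dividing by $p$, we see that the sections
$$\sum_ia_{\alpha,i}f_iv_i^{p-1}+\partial b_\alpha$$
glue to an element of $\operatorname{Sym}^{p-1}V\otimes H^0(\mathcal O_X(p-1+e))$.

Now substitute $v_i\mapsto f_i$. This kills $\partial b_\alpha$, by Euler's formula. We get $\Delta+g^p\in J^{p-1}+(f)\subset J$. ∎

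Take $e=2p+1$ and $N=e+1$, and put
$$m_0=x_0x_1x_4\cdots x_N,\qquad m_1=x_2x_3x_4\cdots x_N,\qquad f=\sum_{i=0}^Nx_i^e-et(m_0+m_1).$$

At $t=0$ the hypersurface is smooth, and the monomials $m_0^jm_1^{p-j}$, $0\le j\le p$, are linearly independent modulo $J=(x_i^{e-1})_i$. The Hilbert function of $J$ is constant on the smooth members of the family. So both properties persist for all but finitely many $t$. Fix such a $t\ne0$.

Then $X$ is Fano and liftable. It is $F$-split by Fedder's criterion [Fe], because $f^{p-1}$ contains the monomial $m_0^{p-1}\notin(x_0^p,\dots,x_N^p)$.

Modulo $J$, the power $x_i^e$ equals $tm_0$ for $i=0,1$. It equals $tm_1$ for $i=2,3$, and $tm_0+tm_1$ for the other $e-2$ indices.

Lift $t$ by its Teichmüller representative. Then $\Delta$ is the value of the integral polynomial
$$\frac1p\Big(\sum z_i^p-e(u^p+v^p)-\big(\textstyle\sum z_i-eu-ev\big)^p\Big)$$
at $z_i=x_i^e$, $u=tm_0$, $v=tm_1$. Substituting the relations above gives
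$$\Delta\equiv(e-2)\,t^p\kappa(m_0,m_1)=-t^p\kappa(m_0,m_1)\pmod J.\tag{6.1}$$

Suppose $\Delta+g^p\in J$. Grade $k[x]$ by the quotient $\Lambda$ of $(\mathbb Z/e)^{N+1}$ by the exponent vectors of $m_0$ and $m_1$. The ideal $J$ is homogeneous, $\Delta$ has degree $0$, and $p$ is invertible on $\Lambda$. So we may assume that $g$ has $\Lambda$-degree $0$.

A monomial of $g$ that is not some $x_i^e$ has exponent vector $(a,a,b,b,c,\dots,c)$, where
$$0\le a,b,c<e,\qquad c\equiv a+b\pmod e,\qquad2(a+b)+(e-2)c=e.$$
This forces $a+b=c=1$, so the monomial is $m_0$ or $m_1$. Hence $g^p$ is congruent modulo $J$ to a linear combination of $m_0^p$ and $m_1^p$.

By (6.1), this contradicts the independence of the monomials $m_0^jm_1^{p-j}$. So $\operatorname{ht}(X)=1$, by Lemma 6.1. ∎

### 6.3. Every height occurs

Let $G=\langle\tau\rangle$ be cyclic of order $p^{r+1}$. Let it act on $Y=\operatorname{Spec}k[x,y]$ by $\tau x=x+y^p$ and $\tau y=y$, so that $\tau^p=1$ on $Y$. Let it act on $A=\prod_G\mathbb A^3$ by permuting the factors.

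Let $A^\circ\subset A$ be the locus where the action is free. Its complement has codimension $\ge3$. We claim that the smooth quasi-affine variety $X=(Y\times A^\circ)/G$ has height $r$.

**Lower bound.** Put $n=p^r-1$. On $T^*Y$ and on $T^*A$, use the Frobenius lift that raises the coordinates to the $p$-th power, and let $\zeta$ be the associated operator. The sums $\sum_{i=1}^r\zeta^i(\lambda)$ give forms $\omega_Y$ and $\omega_A$ satisfying (2.2). The form $\omega_A$ is $G$-invariant.

There is a $g\in1+B_{>0}(Y)$ with $\tau\omega_Y-\omega_Y\equiv d\log g$ modulo $B_{>n}$. Indeed, the difference $\rho=\tau\omega_Y-\omega_Y$ satisfies $C\rho\equiv\rho$ modulo $\Omega\otimes S_{>n}$. Its lowest component is therefore killed by $C$, and so equals some $db$. Subtracting $d\log(1+b)$ preserves the congruence and removes this component. Repeating the step produces $g$.

Now $b\mapsto g\,\tau(b)$ is a horizontal lift of $\tau$ to the splitting module $(B/B_{>n},d+\omega_Y+\omega_A)$ on $Y\times A$. Its $p^{r+1}$-th power is multiplication by
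$$\Big(\prod_{j=0}^{p-1}\tau^jg\Big)^{p^r}\equiv1\pmod{B_{\ge p^r}}.$$
So the module is $G$-equivariant, and it descends to $X$. Thus $\operatorname{ht}(X)\ge r$.

**Upper bound.** Suppose $X$ has a normalised splitting module for $n=p^r$, and pull it back to $Y\times A^\circ$. There the $B_m$ are free and $H^1(\mathcal O)=0$, so $1$ lifts to a global basis $\mathbf e$.

Write $\nabla\mathbf e=\omega\mathbf e$ and $\tau\mathbf e=g\mathbf e$. Modulo $B_{>n}$ we have
$$\tau\omega-\omega=d\log g,\qquad\prod_{j=0}^{p^{r+1}-1}\tau^jg=1.$$
Both $\omega$ and $g$ extend over $Y\times A$, since the complement has codimension $\ge2$. Restrict them to the $G$-stable subvariety $T^*Y\times\{0\}$ of $T^*Y\times T^*A$.

Let $h\in B_1(Y)$ be the degree-one component of $g$, and put $\operatorname{Tr}=\sum_{j=0}^{p-1}\tau^j$. The component in $B_{p^r}$ of the product above is $(\operatorname{Tr}h)^{p^r}$. Hence $\operatorname{Tr}h=0$.

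The forms $dx,dy$ are $\tau$-invariant, and so is the dual basis $\xi,\eta$. By (2.1) and (2.2), the component of $\omega$ in $Z_1$ is
$$\xi^px^{p-1}dx+\eta^py^{p-1}dy+db$$
for some $b\in B_1(Y)$. The equation $\tau\omega-\omega=d\log g$ then gives
$$h=\kappa(x,y^p)\,\xi^p+(\tau b-b)+v^p$$
for some vector field $v$ on $Y$.

Telescoping over $\mathbb Z$ gives
$$\sum_{j=0}^{p-1}\kappa(x+jw,w)=\frac{(x+pw)^p-x^p-pw^p}{p}\equiv-w^p\pmod p.$$
So the equation $\operatorname{Tr}h=0$ becomes $\operatorname{Tr}v=y^p\xi$.

But on $k[x,y]$ we have $\operatorname{Tr}=(\tau-1)^{p-1}$, whose image lies in $y^{p(p-1)}k[x,y]$. Since $p>2$, this is a contradiction. Hence $\operatorname{ht}(X)=r$. ∎
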